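\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T(S)}
\newcommand{\Tbar}{\overline{\mathcal T(S)}}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\dth}{d_{Th}}
\newcommand{\ds}{d^S}
\newcommand{\env}{\mathbf{Env}}
\newcommand{\outenv}{\mathbf{Out}}
\newcommand{\inenv}{\mathbf{In}}
\newcommand{\lbd}{\mathrm{Lbd}}
\newcommand{\rbd}{\mathrm{Rbd}}
\newcommand{\bnd}{\mathrm{Bd}}
\newcommand{\St}{\mathrm{St}}
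\newcommand{\eps}{\varepsilon}

\title[Optimal continuity and shape of envelopes]{Envelopes of the Thurston metric: the optimal modulus of continuity and the topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Wolf proved that the union of all Thurston geodesics from one point of Teichm\"uller space to another, called the envelope, is contractible and depends continuously on the two points. We find the sharp form of both statements, for every closed surface of genus at least two.

The optimal local modulus of continuity of the envelope is $\eps\log^2(1/\eps)$. Thus envelopes are H\"older continuous for every exponent less than one, but are not Lipschitz continuous. Every envelope is a closed topological ball, whose dimension can be read off from the maximally stretched lamination.

The upper bound on the modulus follows from a sharp stability theorem for almost geodesics, which also holds when the terminal point lies on the Thurston boundary.
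\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Two points $X,Y$ of Teichm\"uller space are usually joined by many geodesics of Thurston's asymmetric metric \cite{Th}. The union of these geodesics is the \emph{envelope} $\env(X,Y)$. Gu\'eritaud asked for a description of this set, and Rafi asked whether it is continuous in $X$ and $Y$ \cite[Problems 3.2 and 3.4]{Su}. Both problems were solved for the once-punctured torus by Dumas, Lenzhen, Rafi and Tao \cite{DLRT}.

For closed surfaces, Pan and Wolf \cite[Theorems 1.1 and 1.3]{PW} showed that the envelope is continuous, and that it is a cone over a cone over a compact set $\bnd(X,Y)$, hence contractible. Their proof of continuity uses compactness and gives no rate. They also leave open whether $\bnd(X,Y)$ is a manifold and whether the envelope is a ball (see the comment after \cite[Corollary 4.10]{PW}).

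In this paper we determine the rate and the topological type. One might hope for Lipschitz continuity, which is what happens for a polyhedral norm on a vector space. We show that it fails, by a factor of exactly $\log^2(1/\eps)$.

\subsection{Main results}
Let $S$ be a closed oriented surface of genus $g\geq2$, with Teichm\"uller space $\T$ and space of measured laminations $\ML$. The Thurston metric and its symmetrization are
\[
\dth(X,Y)=\log\max_{\gamma\in\ML\setminus\{0\}}\frac{\ell_\gamma(Y)}{\ell_\gamma(X)},
\qquad
\ds(X,Y)=\max\{\dth(X,Y),\dth(Y,X)\}.
\]
Let $d_H$ be the Hausdorff distance defined by $\ds$, and put
\[
\omega(t)=t\log^2(2+1/t)\quad(t>0),\qquad \omega(0)=0 .
\]

\subsubsection{Continuity and shape of envelopes}

\begin{theorem}[Optimal continuity]\label{thm:cont}
\leavevmode
\begin{enumerate}[(i)]
\item For every compact $K\subset\T$ there is $C>0$ such that for all $X,Y,X',Y'\in K$,
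\[
d_H\big(\env(X,Y),\env(X',Y')\big)\leq C\,\omega\big(\ds(X,X')+\ds(Y,Y')\big).
\]
\item For every $Z\in\T$ and $t>0$ there are $X,Y\in\T$ with $\dth(X,Z)=\dth(Z,Y)=t$, and $c>0$, with the following property. For every sufficiently small $\eps>0$ there are $X_\eps,Y_\eps\in\T$ such that
\[
\ds(X,X_\eps)+\ds(Y,Y_\eps)\leq\eps,
\qquad
d_H\big(\env(X,Y),\env(X_\eps,Y_\eps)\big)\geq c\,\omega(\eps).
\]
\end{enumerate}
\end{theorem}

So the modulus in (i) cannot be improved on any compact set with nonempty interior, on any surface $S$.

To describe the shape, let $[X,Z]$ be the harmonic stretch segment from $X$ to $Z$, a canonical Thurston geodesic constructed in \cite{PW22}. Following \cite{PW}, let $\rbd(X,Y)$ be the set of $Z\in\env(X,Y)$ such that $[X,Z]$ cannot be prolonged beyond $Z$, as a harmonic stretch segment, inside the envelope. Define $\lbd(X,Y)$ in the same way by prolonging $[Z,Y]$ backwards, and let $\bnd(X,Y)=\lbd(X,Y)\cap\rbd(X,Y)$. Let $\Lambda(X,Y)$ be the maximally stretched lamination. For a geodesic lamination $\lambda$, put
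\[
k(\lambda)=6g-6-\tfrac12\#\{\text{spikes of }S\setminus\lambda\}-\#\{\text{orientable components of }\lambda\}.
\]

\begin{theorem}[Shapes]\label{thm:shape}
Let $X\neq Y$ be points of $\T$ and let $k=k(\Lambda(X,Y))$.
\begin{enumerate}[(i)]
\item $\env(X,Y)$ is homeomorphic to the closed unit ball in $\R^{k+1}$.
\item The homeomorphism can be chosen to take $\lbd(X,Y)$ and $\rbd(X,Y)$ to opposite closed hemispheres of the boundary. In particular $\bnd(X,Y)$ is a sphere of dimension $k-1$, empty if $k=0$.
\item For $0<t<\dth(X,Y)$, the set $\{Z\in\env(X,Y):\dth(X,Z)=t\}$ is a closed ball of dimension $k$.
\end{enumerate}
\end{theorem}

\subsubsection{Almost geodesics, and endpoints on the Thurston boundary}
Let $\Tbar$ be the Thurston compactification. For a boundary point $Y$, the envelope $\env(X,Y)\subset\T$ is the union of the geodesic rays from $X$ which converge to $Y$. For $Y\in\Tbar$, let $\psi_Y(\gamma)$ be $\ell_\gamma(Y)$ if $Y\in\T$, and the intersection number of $\gamma$ with a representative of $Y$ otherwise. Define the \emph{excess}
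\[
E_{X,Y}(Z)=\dth(X,Z)+h_Y(Z)-h_Y(X),
\qquad\text{where }\ h_Y(Z)=\log\max_\gamma\frac{\psi_Y(\gamma)}{\ell_\gamma(Z)} .
\]
It is nonnegative and does not change when $\psi_Y$ is rescaled. For $Y\in\T$ it equals $\dth(X,Z)+\dth(Z,Y)-\dth(X,Y)$.

\begin{theorem}[Stability]\label{thm:stab}
For every compact $K\subset\T$ there is $C>0$ such that for all $X,Z\in K$ and all $Y\in\Tbar$,
\[
\ds\big(Z,\env(X,Y)\big)\leq C\,\omega\big(E_{X,Y}(Z)\big).
\]
\end{theorem}

Here too $\omega$ is optimal (Remark \ref{rem:sharp}). Since $C$ does not depend on $Y$, we obtain a rate in the continuity theorem for infinite envelopes of \cite[Section 6.6]{PW}. Fix $X_0\in\T$, rescale each $\psi_Y$ so that $h_Y(X_0)=0$, and metrize $\Tbar$ by $\rho(Y,Y')=\max_\gamma|\psi_Y(\gamma)-\psi_{Y'}(\gamma)|/\ell_\gamma(X_0)$.

\begin{corollary}\label{cor:bdry}
For every compact $K\subset\T$ there is $C>0$ such that for all $X,X'\in K$ and $Y,Y'\in\Tbar$, every point of $\env(X,Y)\cap K$ lies within $C\omega(\ds(X,X')+\rho(Y,Y'))$ of $\env(X',Y')$.
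\end{corollary}

The idea of the proof of Theorem \ref{thm:stab} is as follows. At a point $W$, the slope of the excess is $s=\|d\ell_\alpha-d\ell_\beta\|$ for suitable measures $\alpha$ on $\Lambda(X,W)$ and $\beta$ on $\Lambda(W,Y)$. We show that $\alpha$ and $\beta$ have leaves which travel together for a distance of order $s^{-1/2}$. Closing up part of this common segment gives a curve which is almost maximally stretched from $X$ to $W$ and also from $W$ to $Y$. Hence the excess is at most $C\exp(-cs^{-1/2})$. A lower bound on the slope in terms of the value then bounds the distance to the zero set.

\subsubsection{Out-envelopes}
For a chain recurrent lamination $\lambda$, write $\outenv(X,\lambda)=\{Z:\Lambda(X,Z)=\lambda\}$ and $\inenv(X,\lambda)=\{Z:\Lambda(Z,X)=\lambda\}$. Theorem \ref{thm:shape} is deduced from the cone structure of \cite{PW} and the following result.

\begin{theorem}[Convexity]\label{thm:convex}
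Let $\lambda$ be a nonempty chain recurrent lamination. In the shear coordinates of any maximal lamination containing $\lambda$, the closed set
\[
\mathcal O=\{X\}\cup\{Z\neq X:\lambda\subset\Lambda(X,Z)\}
\]
is convex of dimension $k(\lambda)+1$, and its relative interior is $\outenv(X,\lambda)$.
\end{theorem}

\subsection{Related results}
The closest earlier work is \cite{PW}. We use its cone structure in Section \ref{sec:shape}, but we do not use its continuity theorem. On the once-punctured torus, \cite{DLRT} shows that envelopes are segments or quadrilaterals. It also shows that the flat pieces of the unit circle of the Thurston norm are exponentially small in the lengths of the corresponding curves; the logarithm in $\omega$ has the same origin. Bar-Natan \cite{BN} studied the width of envelopes, and Nolte \cite{No} constructed very flexible families of geodesics. The faces of the unit tangent sphere were classified by Bar-Natan, Ohshika and Papadopoulos \cite{BOP}, and Ohshika and Papadopoulos \cite{OP} computed their dimensions from tangential measures. The dimension count in Theorem \ref{thm:convex} is the global counterpart of theirs.

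Several of our tools are borrowed. Convexity of length in shear coordinates is due to Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} and to Th\'eret \cite{The}. The support functions of Section \ref{sec:support} come from Mess's work on flat spacetimes \cite{Me}; see \cite{BF}. The counting in Section \ref{sec:itin} is in the spirit of Birman and Series \cite{BS} and of Bonahon \cite{Bo97}. Closing lemmas are applied to stretched laminations in \cite[Section 9]{GK} and \cite[Lemma 2.3]{PW}. Passing from a slope bound to a distance bound is a standard use of Ekeland's principle \cite{Ek}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains background and two estimates on Lipschitz maps. In Section \ref{sec:diff} we compare measured laminations whose length functions have nearly equal differentials. Section \ref{sec:stab} proves Theorem \ref{thm:stab}, Theorem \ref{thm:cont}(i) and Corollary \ref{cor:bdry}. Section \ref{sec:sharp} proves Theorem \ref{thm:cont}(ii), and Section \ref{sec:shape} proves Theorems \ref{thm:convex} and \ref{thm:shape}.

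\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The letters $c,C$ denote positive constants which may change from line to line. They depend only on the compact subset of $\T$ under discussion and on data that have been fixed. We write $\Gamma=\pi_1(S)$, and a tilde denotes the preimage in the universal cover. Maps between marked surfaces are homotopic to the identity. A map \emph{stretches a geodesic by $L$} if it takes it onto a geodesic and multiplies arclength by $L$.

Fix a Riemannian metric on $\T$, with norm $\|\cdot\|$ on vectors and covectors. The metric $\ds$ is proper \cite{PT}, and it is locally bi-Lipschitz to the Riemannian distance because $\dth$ is Finsler. The covector $d\ell_\alpha(W)$ is continuous in $(\alpha,W)$ \cite{Ke85}. The function $\omega$ is increasing, satisfies $\omega(Ct)\leq C\omega(t)$ for $C\geq1$, and has $\omega'(t)\geq\frac12\log^2(1/t)$ for small $t$.

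\subsection{Maximally stretched laminations and stretch lines}
We use the following facts from \cite[Sections 4 and 8]{Th}; see also \cite[Section 9]{GK} and \cite[Section 2]{PW}. Let $X\neq Y$ and $L=e^{\dth(X,Y)}$.
\begin{enumerate}[(T1)]
\item $\Lambda(X,Y)$ is the largest chain recurrent lamination whose leaves are stretched by $L$ by an $L$-Lipschitz map to $Y$ defined on a neighbourhood of it in $X$. There is such a map defined on all of $X$. A measured lamination $\alpha$ satisfies $\ell_\alpha(Y)=L\ell_\alpha(X)$ exactly when it is supported in $\Lambda(X,Y)$.
\item If $Y_n\to Y$, every Hausdorff limit of $\Lambda(X,Y_n)$ is contained in $\Lambda(X,Y)$.
\item A maximal lamination $\nu$ defines a smooth stretch flow $\St_\nu^t$ on $\T$. For $t>0$ we have $\dth(W,\St^t_\nu W)=t$, and there is an $e^t$-Lipschitz map $W\to\St_\nu^tW$ stretching every leaf of $\nu$ by $e^t$. Some geodesic from $X$ to $Y$ is a finite concatenation of stretch segments along maximal laminations containing $\Lambda(X,Y)$.
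\item If $Z\in\env(X,Y)\setminus\{X,Y\}$, then $\Lambda(X,Y)\subset\Lambda(X,Z)\cap\Lambda(Z,Y)$. If $\Lambda(X,Y)$ is maximal among chain recurrent laminations, then $\env(X,Y)$ is a single geodesic segment \cite[Corollary 2.3]{DLRT}.
\end{enumerate}

\subsection{Shear coordinates}\label{sec:shear}
Let $\cH(\lambda)$ be the vector space of transverse cocycles on a lamination $\lambda$. It is the space of real weights, subject to the switch conditions, on a train track obtained by collapsing a thin neighbourhood of $\lambda$. Its dimension is $6g-6-k(\lambda)$, and $\cH(\lambda)\subset\cH(\nu)$ when $\lambda\subset\nu$ \cite{Bo96,Bo97}. Each $\xi\in\cH(\lambda)$ has a length $\ell_\xi(W)$. This is linear in $\xi$, and is the usual length when $\xi$ is a measure.

For $\nu$ maximal, the shear coordinates $\sigma_\nu$ identify $\T$ with an open convex cone in $\cH(\nu)$, and $\St_\nu^t$ becomes multiplication by $e^t$. Moreover
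\begin{equation}\label{eq:linear}
\ell_\xi(W)=\Omega\big(\xi,\sigma_\nu(W)\big)\qquad(\xi\in\cH(\nu)),
\end{equation}
where $\Omega$ is Thurston's symplectic form, which is nondegenerate \cite{Bo96}. Finally, for every maximal $\nu$ and every $\gamma\in\ML$, the function $\ell_\gamma$ is convex in the coordinates $\sigma_\nu$ \cite[Theorem 1.1]{The}.

\subsection{Harmonic stretch lines}
The following results of Pan and Wolf are used only in Section \ref{sec:shape}. Let $\lambda=\Lambda(X,Y)$.
\begin{enumerate}[(H1)]
\item For $X\neq Z$, a unique harmonic stretch line proceeds from $X$ through $Z$. It depends continuously on $(X,Z)$, and any two of its points, taken in order, have maximally stretched lamination $\Lambda(X,Z)$ \cite[Theorem 2.9, Proposition 2.10]{PW}.
\item For every chain recurrent $\mu$, the sets $\outenv(X,\mu)$ and $\inenv(X,\mu)$ are nonempty and accumulate at $X$ \cite[Theorem 1.4]{PW}.
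\item A harmonic stretch ray from $X$ whose lamination contains $\lambda$ meets $\env(X,Y)$ in a nondegenerate segment starting at $X$. A point $Z\neq X$ of the envelope lies in $\lbd(X,Y)$ if and only if $\Lambda(X,Z)\neq\lambda$ \cite[Lemmas 2.12 and 4.4]{PW}.
\item $\rbd(X,Y)$ is compact. Along harmonic stretch segments, $\env(X,Y)$ is the cone over $\rbd(X,Y)$ with vertex $X$, and $\rbd(X,Y)$ is the cone over $\bnd(X,Y)$ with vertex $Y$ \cite[Lemmas 4.8 and 4.9]{PW}.
\end{enumerate}

\subsection{Two estimates on Lipschitz maps}
The first estimate is a closing lemma whose constants do not depend on the target surface.

\begin{lemma}\label{lem:closing}
Let $K\subset\T$ be compact, $W\in K$ and $W'\in\T$. Let $f:\widetilde W\to\widetilde W'$ be equivariant and $L$-Lipschitz, with $L\geq1$, and suppose it stretches a unit speed geodesic $l$ by $L$. Suppose that $\gamma\in\Gamma\setminus\{1\}$ and $T\in\R$ satisfy
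\[
d\big(\gamma l(t),l(t+T)\big)\leq\eps\qquad\text{for }|t|\leq1 .
\]
If $\eps\leq\eps_0(K)$, then $\ell_\gamma(W')\geq(1-C\eps)L\,\ell_\gamma(W)$, with $C=C(K)$.
\end{lemma}

\begin{proof}
We have $|T|+\eps\geq\ell_\gamma(W)\geq c$. Define $m(Lt)=f(l(t))$, and put $m_1(t)=\gamma m(t)$ and $m_2(t)=m(t+LT)$. These are unit speed geodesics with $d(m_1(t),m_2(t))\leq L\eps$ for $|t|\leq L$.

The hyperbolic sine of the signed distance from $m_1(t)$ to the line $m_2$ has the form $A\cosh t+B\sinh t$. At $t=\pm L$ its absolute value is at most $\sinh(L\eps)\leq\eps\sinh L$, so $|A|,|B|\leq\eps$. The two geodesics run in the same direction since $L\eps<L$. Hence $\dot m_1(0)$ is within $C\eps$ of $\dot m_2(u)$, where $m_2(u)$ is the point nearest to $m_1(0)$, and $|u|\leq L\eps$.

Put $T'=LT+u$. In $\mathrm{PSL}_2\R$, the action of $\gamma$ on $\widetilde W'$ is therefore conjugate to the product of $\mathrm{diag}(e^{T'/2},e^{-T'/2})$ and a matrix within $C\eps$ of the identity. Taking traces,
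\[
\cosh(\ell_\gamma(W')/2)\geq(1-C\eps)\cosh(T'/2).
\]
For small $\eps_0$ we have $|T'|\geq L(|T|-\eps)\geq c$. Thus $\ell_\gamma(W')\geq|T'|-C\eps\geq L(\ell_\gamma(W)-C\eps)$, and the lemma follows because $\ell_\gamma(W)\geq c$.
\end{proof}

The second estimate shows that a curve crossing a stretched geodesic is stretched by a definite amount less. It quantifies the triangle comparison used in \cite{GK}.

\begin{lemma}\label{lem:loss}
Let $f:\widetilde W\to\widetilde W'$ be equivariant and $L$-Lipschitz, with $1\leq L\leq L_1$. Let the axis of $\gamma\in\Gamma$ in $\widetilde W$ carry a $\gamma$-invariant measure, with mass $m$ per period and mass at most $M$ on each unit segment. Suppose this measure is concentrated on points where the axis crosses, at an acute or right angle of at least $\theta$, a geodesic that $f$ stretches by $L$. Then
\[
\ell_\gamma(W')\leq L\,\ell_\gamma(W)-c\,(L-1)\,\theta^2\,m/M,\qquad c=c(L_1).
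\]
\end{lemma}

\begin{proof}
Let $l$ be stretched by $L$, let $x\in l$, and let $[x,y]$ be a unit segment making an angle $\theta'\in[\theta,\pi/2]$ with $l$. Let $b_\pm$ be the Busemann functions of the ends of $l$, vanishing at $x$. Let $b'_\pm$ be those of $f(l)$, vanishing at $f(x)$. Then $b'_\pm(f(y))\leq Lb_\pm(y)$, and $e^{b_\pm(y)}=\cosh1\mp\sinh1\cos\theta'$. So $r=d(f(x),f(y))$ satisfies
\[
2\cosh r=e^{b'_+(f(y))}+e^{b'_-(f(y))}\leq P(\cos\theta'),
\]
where $P(u)=(\cosh1+u\sinh1)^L+(\cosh1-u\sinh1)^L$. We have $P(1)=2\cosh L$, and $P'(u)\geq c(L-1)u$ on $[0,1]$. Hence $\cosh L-\cosh r\geq c(L-1)\sin^2\theta'$, which gives $r\leq L-c(L-1)\theta^2$.

In $j$ periods of the axis, a maximal $1$-separated set of the given crossing points has at least $jm/(2M)$ elements. The unit segments of the axis starting at these points have disjoint interiors. Applying the estimate to each of them gives
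\[
j\,\ell_\gamma(W')\leq L\big(j\,\ell_\gamma(W)+2\big)-c(L-1)\theta^2jm/M .
\]
Divide by $j$ and let $j\to\infty$.
\end{proof}

\section{Laminations with nearby length differentials}\label{sec:diff}

In this section $K\subset\T$ is compact, $W\in K$, and $\alpha,\beta\in\ML$ are realized geodesically on $W$. We put
\[
s=\|d\ell_\alpha(W)-d\ell_\beta(W)\| .
\]
Our goal is Corollary \ref{cor:fellow}, which finds a long common segment of $\alpha$ and $\beta$ when $s$ is small.

\subsection{Itineraries}\label{sec:itin}
On a closed hyperbolic surface, the union of all complete simple geodesics is closed and nowhere dense \cite{BS}. Choose a simplicial triangulation by small geodesic triangles with vertices outside this set. A limit of simple geodesics is simple, so the same vertices stay a definite distance from all simple geodesics when the metric is perturbed. Covering $K$ by finitely many neighbourhoods, we obtain a triangulation of each $W\in K$, with uniformly bounded geometry, whose vertices are at distance at least $c$ from every geodesic lamination. In particular, leaves cross edges at angles at least $c$.

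Let $N$ be the number of co-oriented edges. For such an edge $e$, let $\alpha(e)$ be its transverse measure, and put
\[
D=\max_e|\alpha(e)-\beta(e)|,\qquad I_\alpha=\bigsqcup_e\ \{e\}\times[0,\alpha(e)].
\]
Measuring from the left endpoint of $e$, we assign to all but countably many $(e,x)\in I_\alpha$ a leaf crossing $e$. This takes Lebesgue measure to the transverse measure; a closed leaf of positive weight corresponds to an interval.

Let $e_l$ and $e_r$ be the left and right exit sides of the triangle in front of $e$. Following leaves across this triangle gives the interval exchange
\[
T_\alpha(e,x)=\begin{cases}(e_l,x)&\text{if }x<x_e,\\ (e_r,\,x+\alpha(e_r)-\alpha(e))&\text{if }x>x_e,\end{cases}
\qquad x_e=\frac{\alpha(e)+\alpha(e_l)-\alpha(e_r)}2 .
\]
The \emph{itinerary} of a leaf is the sequence $(e_j)_{j\in\mathbb Z}$ of co-oriented edges that it crosses. Two itineraries \emph{agree to depth $n$} if they agree for $|j|\leq n$.

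\begin{lemma}\label{lem:itin}
\leavevmode
\begin{enumerate}[(i)]
\item At most $N(n+1)$ words $(e_0,\dots,e_n)$ occur in the itineraries of leaves of $\alpha$.
\item Outside a set of measure at most $C(n+1)^2D$, each point of $I_\alpha\cup I_\beta$ lies in $I_\alpha\cap I_\beta$, and its itineraries under $T_\alpha$ and $T_\beta$ agree to depth $n$.
\item Suppose two leaves, of possibly different laminations, cross the same lift of $e_0$ and have itineraries agreeing to depth $n$. Then their unit tangent vectors at this edge are within $Ce^{-cn}$ of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every word that occurs along a leaf occurs on a set of positive measure. The space $I_\alpha$ consists of $N$ intervals, and the word is constant between the at most $Nn$ points $T_\alpha^{-j}(e,x_e)$, $0\leq j<n$.

(ii) The break points of $T_\alpha$ and $T_\beta$ differ by at most $2D$, and so do their translation lengths. Suppose that a point lies in $I_\alpha\cap I_\beta$, and that for $0\leq j<n$ its $j$th iterate under $T_\alpha$ is more than $(2j+2)D$ from the break point. By induction, for $j\leq n$ its $j$th iterates under $T_\alpha$ and $T_\beta$ lie over the same edge, within $2jD$ of each other. Since $T_\alpha$ preserves measure, we have excluded a set of measure at most $C(n+1)^2D$. The same argument applies to the inverse maps, whose break points and translation lengths are also fixed linear functions of the weights.

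(iii) The two geodesics cross the same lifts of $e_{-n}$ and $e_n$. These have bounded length and lie at distance at least $cn-C$ from the lift of $e_0$. So the geodesics are exponentially close near that edge, and they cross it at angles at least $c$.
\end{proof}

\subsection{Support functions}\label{sec:support}
Identify $\widetilde W$ with the hyperboloid $\HH\subset\R^{2,1}$, so that a lifted vertex $o$ is the standard base point. Fix a ball $B$ about $o$, of bounded radius, containing the $1$-neighbourhood of a lift of each edge. We write $\langle\cdot,\cdot\rangle$ for the Lorentz form and $|\cdot|$ for the Euclidean norm. For a geodesic $l$ crossing an oriented segment, let $n_l\in\R^{2,1}$ be its unit normal pointing in the direction of the segment.

\begin{lemma}\label{lem:support}
Let $p,q$ be points on one of the chosen lifts of the edges, both at distance at least $r\leq1$ from $\widetilde\alpha\cup\widetilde\beta$. Then
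\[
\Big|\int_{[p,q]}n_l\,d\alpha(l)-\int_{[p,q]}n_l\,d\beta(l)\Big|\leq Cs/r .
\]
\end{lemma}

\begin{proof}
For $x\notin\widetilde\alpha$ put $F_\alpha(x)=\int_{[o,x]}n_l\,d\alpha(l)$. Then $F_\alpha(q)-F_\alpha(p)=\int_{[p,q]}n_l\,d\alpha(l)$, and $F_\alpha(\gamma x)=\gamma F_\alpha(x)+u_\alpha(\gamma)$ for a cocycle $u_\alpha:\Gamma\to\R^{2,1}$.

Under the identification $H^1(\Gamma,\R^{2,1})\cong T_W\T$, the class of $u_\alpha$ is, up to a universal nonzero factor, the infinitesimal earthquake along $\alpha$ \cite{Me,BoS,BF}. That vector is the Weil--Petersson symplectic gradient of $\ell_\alpha$ \cite{Wo,Ke85}. Hence $[u_\alpha-u_\beta]$ has norm at most $Cs$. So there is $v\in\R^{2,1}$ such that the cocycle
\[
u(\gamma)=u_\alpha(\gamma)-u_\beta(\gamma)+\gamma v-v
\]
satisfies $|u(\gamma)|\leq Cs$ for all $\gamma$ moving $o$ a bounded distance.

With the normals pointing away from $o$, define
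\[
H_\alpha(x)=\int\max\{\langle n_l,x\rangle,0\}\,d\alpha(l).
\]
This function is continuous, and equals $\langle F_\alpha(x),x\rangle$ off $\widetilde\alpha$. Along a unit speed geodesic, linear functions satisfy $y''=y$. Therefore $H_\alpha''\geq H_\alpha$ in the sense of distributions, with equality along any segment which lies in a leaf or misses $\widetilde\alpha$. Every point is interior to such a segment.

The function $G=H_\alpha-H_\beta-\langle v,\cdot\rangle$ satisfies $G(\gamma x)=G(x)+\langle u(\gamma),\gamma x\rangle$. Choose a smooth compactly supported $\chi$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$, and put
\[
w(x)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,\langle u(\gamma),x\rangle .
\]
Then $w$ transforms in the same way as $G$, and its $C^2$ norm on $B$ is at most $Cs$. Since $\Gamma$ changes $w$ by linear functions, $|w''-w|\leq C_1s$ along every unit speed geodesic, for some constant $C_1$.

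The function $\phi=G-w$ is $\Gamma$-invariant, so it attains its minimum at some point $x$. Along a segment through $x$ on which $H_\alpha''=H_\alpha$, we have $\phi''\leq\phi+C_1s$. If $\phi(x)<-C_1s$, then $\phi$ is strictly concave on this segment near $x$, which is impossible at a minimum. Thus $\phi\geq-C_1s$. Arguing at a maximum, with a segment on which $H_\beta''=H_\beta$, gives $\phi\leq C_1s$. Hence $|G|\leq Cs$ on $B$.

On the disc of radius $r$ about $p$, the function $G$ equals $\langle F_\alpha(p)-F_\beta(p)-v,\cdot\rangle$. It follows that $|F_\alpha(p)-F_\beta(p)-v|\leq Cs/r$. The same holds at $q$, and we subtract.
\end{proof}

\subsection{Recovering the weights}
Lemma \ref{lem:support} controls the integrals of the normal vectors, whereas we need the total masses. On a short interval these nearly determine each other, and the error can be absorbed.

\begin{proposition}\label{prop:bilip}
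We have $D\leq Cs$.
\end{proposition}

\begin{proof}
Let $\eta>0$ be small. The constants below do not depend on $\eta$. Fix the chosen lift of an edge $e$, and orient all normals along $e$.

Apply Lemma \ref{lem:itin}(i) and (iii) with $n$ a large multiple of $\log(1/\eta)$. We find that $e\cap(\widetilde\alpha\cup\widetilde\beta)$ is covered by $C\log(1/\eta)$ intervals of length $\eta^2$. Leaves cross $e$ at definite angles and avoid its endpoints. So the points of $e$ within $\eta^2$ of a leaf form a set of length at most $C\eta^2\log(1/\eta)<\eta$. We can therefore divide $e$ into at most $C/\eta$ intervals $J$ of length at most $3\eta$, whose endpoints are at distance at least $\eta^2$ from $\widetilde\alpha\cup\widetilde\beta$.

If $\widetilde\alpha$ meets $J$, choose a leaf of $\widetilde\alpha$ crossing $J$, with normal $n_J$. For a geodesic $l$ crossing $J$, put
\[
Q(l)=\max\{\langle n_J,n_l\rangle-1,\,0\}.
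\]
If $\widetilde\alpha$ misses $J$, put $Q(l)=0$. The product $\langle n_J,n_l\rangle$ is the cosine of the angle between the two geodesics if they cross, and the hyperbolic cosine of their distance if they do not. Hence $0\leq Q\leq C\eta^2$. Moreover $\langle n_J,n_l\rangle\leq1+Q(l)$, with equality when $l$ is a leaf of $\widetilde\alpha$. Pairing the estimate of Lemma \ref{lem:support} with $n_J$ gives
\[
\alpha(J)-\beta(J)\leq C\eta^{-2}s+\int_JQ\,d\beta-\int_JQ\,d\alpha .
\]
This inequality is trivial when $\widetilde\alpha$ misses $J$. Summing over $J$,
\begin{equation}\label{eq:absorb}
\alpha(e)-\beta(e)\leq C\eta^{-3}s+\int_eQ\,d\beta-\int_eQ\,d\alpha .
\end{equation}

Let $l,l'$ be leaves of $\widetilde\alpha,\widetilde\beta$ crossing $e$, whose itineraries agree to depth $n$. If they cross the same $J$, then $|Q(l)-Q(l')|\leq Ce^{-cn}$ by Lemma \ref{lem:itin}(iii). If they do not, their crossing points are at least $\eta^2$ apart, so $\eta^2\leq Ce^{-cn}$ and the same bound holds. In both cases
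\[
|Q(l)-Q(l')|\leq C\min\{\eta^2,e^{-cn}\}\leq C\eta\,e^{-cn/2}.
\]
Write the integrals in \eqref{eq:absorb} over $[0,\beta(e)]$ and $[0,\alpha(e)]$, and sort the common points by the exact depth to which their two itineraries agree. Lemma \ref{lem:itin}(ii) gives
\[
\Big|\int_eQ\,d\beta-\int_eQ\,d\alpha\Big|\leq C\eta^2D+C\eta D\sum_{n\geq0}(n+2)^2e^{-cn/2}\leq C\eta D .
\]
The roles of $\alpha$ and $\beta$ can be exchanged, so $D\leq C\eta^{-3}s+C\eta D$. Now fix $\eta$ so that the last term is at most $D/2$.
\end{proof}

\begin{corollary}\label{cor:fellow}
If $\ell_\alpha(W)=1$ and $(n+1)^2s\leq c$, then a leaf of $\alpha$ and a leaf of $\beta$ have itineraries which agree to depth $n$.
\end{corollary}

\begin{proof}
The triangles have bounded diameter and $\ell_\alpha(W)=1$, so the measure of $I_\alpha$ is bounded below. By Proposition \ref{prop:bilip}, the exceptional set in Lemma \ref{lem:itin}(ii) has smaller measure when $c$ is small.
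\end{proof}

\section{Stability and continuity of envelopes}\label{sec:stab}

\subsection{The slope of the excess}

\begin{proposition}\label{prop:slope}
Let $K\subset\T$ be compact, $X,W\in K$ and $Y\in\T$, with $X\neq W\neq Y$. Let $\alpha$ and $\beta$ be measured laminations of unit length on $W$, supported in $\Lambda(X,W)$ and $\Lambda(W,Y)$ respectively. Put $s=\|d\ell_\alpha(W)-d\ell_\beta(W)\|$. Then
\[
E_{X,Y}(W)\leq C\exp(-c\,s^{-1/2}),
\]
where $c$ and $C$ depend only on $K$. If $s=0$, the right side is read as $0$.
\end{proposition}

\begin{proof}
We always have $E_{X,Y}(W)\leq\dth(X,W)+\dth(W,X)\leq C$, so we may assume that $s$ is small. By Corollary \ref{cor:fellow}, there are leaves $l$ of $\widetilde\alpha$ and $l'$ of $\widetilde\beta$ in $\widetilde W$ which cross the same $2n+1$ consecutive lifted edges. Here $n\geq cs^{-1/2}$ is large, and it is arbitrary if $s=0$.

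Put $m=\lfloor n/(N+1)\rfloor$. This sequence of edges contains $2n+1-m>N(m+1)$ blocks of $m+1$ consecutive edges. By Lemma \ref{lem:itin}(i), two of the blocks project to the same word. So some $\gamma\in\Gamma\setminus\{1\}$ takes one of these blocks to the other.

The geodesics $l'$ and $\gamma l'$ then cross the same $m+1$ edges in the same direction. Thus they stay a bounded distance apart along a length at least $cm-C$. The same is true of $l$ and $\gamma l$. Since $X$ and $W$ are uniformly bi-Lipschitz, the Morse lemma shows that it remains true, with other constants, for the geodesics of $\widetilde X$ corresponding to $l$ and $\gamma l$. In the middle of these stretches, both pairs satisfy the hypothesis of Lemma \ref{lem:closing} with $\eps=Ce^{-cm}$.

Apply that lemma to the maps $X\to W$ and $W\to Y$ given by (T1). We obtain
\[
\ell_\gamma(W)\geq(1-C\eps)\,e^{\dth(X,W)}\ell_\gamma(X),\qquad
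\ell_\gamma(Y)\geq(1-C\eps)\,e^{\dth(W,Y)}\ell_\gamma(W).
\]
The curve $\gamma$ need not be simple, but (T1) still gives $\ell_\gamma(Y)\leq e^{\dth(X,Y)}\ell_\gamma(X)$. Hence $E_{X,Y}(W)\leq C\eps\leq Ce^{-cn}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
\emph{Step 1: $Y\in\T$.} Write $E=E_{X,Y}$ and $\delta=E(Z)$. The zero set of $E$ is $\env(X,Y)$. Let $K'$ be the closed $1$-neighbourhood of $K$. We shall choose a large $M$, and then a small $\delta_0>0$ with $M\omega(\delta_0)\leq1$, both depending only on $K'$.

If $\delta>\delta_0$, the theorem holds because $X\in\env(X,Y)$ and $K$ is bounded. Suppose $\delta\leq\delta_0$, and let $W$ minimize the proper continuous function
\[
W\longmapsto M\omega(E(W))+\ds(Z,W).
\]
Comparing with $Z$ gives $E(W)\leq\delta$ and $\ds(Z,W)\leq M\omega(\delta)$. In particular $W\in K'$. It suffices to prove that $E(W)=0$.

Suppose $E(W)>0$, so that $W\neq X,Y$. Let $\mathcal A\subset T_W^*\T$ be the set of covectors $d\ell_\alpha(W)$, where $\alpha$ is a measure on $\Lambda(X,W)$ of unit length on $W$. Define $\mathcal B$ in the same way from $\Lambda(W,Y)$. Both sets are compact. They are convex because length is additive on the measures of a fixed lamination.

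Each of $\dth(X,\cdot)$ and $\dth(\cdot,Y)$ is the maximum of a compact family of $C^1$ functions, and (T1) identifies the maximizers. So the one-sided derivative of $E$ at $W$ in a direction $v$ is
\[
\max_{a\in\mathcal A,\ b\in\mathcal B}(a-b)(v).
\]
Since $W$ is a minimizer, this derivative is at least $-s_0\|v\|$ for every $v$, where
\[
s_0=\frac{C}{M\,\omega'(E(W))}\leq\frac{C}{M\log^2(1/E(W))}.
\]
By the separation theorem, the compact convex set $\mathcal A-\mathcal B$ contains a covector of norm at most $s_0$. Proposition \ref{prop:slope} now gives
\[
E(W)\leq C\exp(-c\,s_0^{-1/2})\leq C\,E(W)^{c\sqrt M},
\]
with $c$ and $C$ independent of $M$. Choose $M$ so that $c\sqrt M\geq2$, and then $\delta_0<1/C$. This contradicts $0<E(W)\leq\delta_0$.

\emph{Step 2: $Y$ on the boundary.} The excess $E_{X,Y}(W)$ is continuous in $(Y,W)\in\Tbar\times\T$ \cite{Wa}. We first check that its zero set is still $\env(X,Y)$. If $W$ lies on a geodesic ray from $X$ converging to $Y$, then $E_{X,Y'}(W)=0$ for all later points $Y'$ of the ray. So $E_{X,Y}(W)=0$.

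Conversely, let $E_{X,Y}(W)=0$, and take a geodesic ray from $W$ converging to $Y$; one exists by \cite[Theorem 6.1]{PW}. Each of its points $W'$ has $E_{W,Y}(W')=0$, so
\[
\dth(X,W')\geq h_Y(X)-h_Y(W')=\dth(X,W)+\dth(W,W').
\]
Thus a geodesic from $X$ to $W$ followed by this ray is a geodesic, and $W\in\env(X,Y)$.

Now let $Y_n\in\T$ converge to $Y$. Step 1 gives points $W_n$ with $E_{X,Y_n}(W_n)=0$ and $\ds(Z,W_n)\leq C\omega(E_{X,Y_n}(Z))$, where $C$ does not depend on $n$. Any accumulation point of $(W_n)$ lies in $\env(X,Y)$ and is within $C\omega(E_{X,Y}(Z))$ of $Z$. \qed

\subsection{Proof of Theorem \ref{thm:cont}(i) and Corollary \ref{cor:bdry}}
The envelopes with endpoints in $K$ all lie in one compact set. Put $\eps=\ds(X,X')+\ds(Y,Y')$. If $Z\in\env(X,Y)$, the triangle inequality gives $E_{X',Y'}(Z)\leq2\eps$. By Theorem \ref{thm:stab}, the point $Z$ is within $C\omega(\eps)$ of $\env(X',Y')$. Exchanging the two pairs proves Theorem \ref{thm:cont}(i).

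For the corollary, note that on $K$ the normalized functions satisfy $|h_Y-h_{Y'}|\leq C\rho(Y,Y')$. So every $Z\in\env(X,Y)\cap K$ has $E_{X',Y'}(Z)\leq C(\ds(X,X')+\rho(Y,Y'))$, and Theorem \ref{thm:stab} applies again. \qed

\section{Sharpness of the modulus}\label{sec:sharp}

We start with an envelope that is a single segment, along which a lamination $\alpha$ of golden slope is stretched together with a disjoint curve $b$. We then move the endpoints by about $\eps$, stretching $b$ more than $\alpha$. The new envelope turns out to contain an earthquake along $\alpha$ of size comparable to $\omega(\eps)$.

\subsection{The construction}
Let $\Sigma\subset S$ be a one-holed torus with boundary $b$, and let $a\subset\Sigma$ be a nonperipheral simple closed curve. Let $\alpha$ be the minimal measured lamination in $\Sigma$ coming from a linear foliation of the torus whose first return map to $a$ is the rotation by $\varphi=(\sqrt5-1)/2$. Normalize it by $i(\alpha,a)=1$.

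Let $\mu$ be maximal among the chain recurrent laminations containing $b$ and the support of $\alpha$. Choose maximal laminations $\widehat\mu\supset\mu$ and $\nu\supset a\cup b$. Given $Z\in\T$ and $t>0$, put $L=e^t$ and, for $0<\eps\leq1$,
\[
X=\St_{\widehat\mu}^{-t}Z,\qquad Y=\St_{\widehat\mu}^{t}Z,\qquad
X_\eps=\St_\nu^{-\eps}X,\qquad Y_\eps=\St_\nu^{\eps}Y .
\]
Let $K$ be a compact set containing all these surfaces. We have
\begin{equation}\label{eq:near}
\ds(X,X_\eps)+\ds(Y,Y_\eps)\leq C\eps .
\end{equation}
By (T1) and maximality, $\Lambda(X,Y)=\mu$. So (T4) gives $\env(X,Y)=\{\St_{\widehat\mu}^uZ:|u|\leq t\}$.

Let $Z_\kappa$ be the image of $Z$ under the earthquake along $\kappa\alpha$. The path $\kappa\mapsto Z_\kappa$ is smooth with nonzero initial velocity. By the cosine formula \cite{Ke83,Ke85}, every simple closed curve $\gamma$ satisfies
\begin{equation}\label{eq:quake}
|\ell_\gamma(Z_\kappa)-\ell_\gamma(Z)|\leq\kappa\,i(\alpha,\gamma).
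\end{equation}

\subsection{Steep and shallow crossings}
The lifts of $a$ have pairwise disjoint closures in the closed disc. If two geodesics both cross two given lifts, they cross the same lifts in between, namely those separating the given two.

\begin{lemma}\label{lem:band}
The leaves of $\widetilde\alpha$ crossing $n+1$ given consecutive lifts of $a$ have measure at most $C/n$.
\end{lemma}

\begin{proof}
Cutting $\Sigma$ along $a$ gives a pair of pants, which $\alpha$ crosses in a single band of measure $1$. Parametrize the leaves crossing a lift of $a$ by $x\in\R$, using the transverse measure, so that the lifts of this band are the intervals between consecutive integers. The next lift crossed by the leaf $x$ determines $\lfloor x\rfloor$ and is determined by it. The parameter on that next lift is $x+\varphi$ modulo $1$.

So the leaves in question form an interval whose interior contains no point congruent to $-j\varphi$ modulo $1$ with $0\leq j<n$. Since $\varphi$ has bounded partial quotients, the gaps between these points have length at most $C/n$.
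\end{proof}

Fix $n\geq2$ and a simple closed curve $\gamma$, with axis $\widetilde\gamma$. Call a leaf of $\widetilde\alpha$ crossing $\widetilde\gamma$ \emph{shallow} if at least $2n+1$ lifts of $a$ are crossed by both the leaf and $\widetilde\gamma$. Call it \emph{steep} otherwise. This does not depend on the hyperbolic metric. Let $m_1$ and $m_2$ be the measures, per period of $\gamma$, of the steep and shallow leaves. Then $i(\alpha,\gamma)=m_1+m_2$.

\begin{lemma}\label{lem:two}
There are $B,c_1>0$, independent of $\gamma$, $n$ and $\eps$, such that
\begin{align}
\ell_\gamma(Z)&\leq L\ell_\gamma(X)-e^{-Bn}m_1,&
\ell_\gamma(Y)&\leq L\ell_\gamma(Z)-e^{-Bn}m_1,\label{eq:steep}\\
\ell_\gamma(X)&\leq e^\eps\ell_\gamma(X_\eps)-c_1\eps n^2m_2,&
\ell_\gamma(Y_\eps)&\leq e^\eps\ell_\gamma(Y)-c_1\eps n^2m_2.\label{eq:shallow}
\end{align}
\end{lemma}

\begin{proof}
By compactness, on every surface in $K$ the leaves of $\alpha$ cross $a$ at angles at least $c$ and at intervals of length at most $C$. Suppose $\widetilde\gamma$ meets a leaf at an angle less than $e^{-Cn}$, with $C$ large. Then it follows that leaf closely across $2n+1$ lifts of $a$, and crosses all of them. So steep leaves cross $\widetilde\gamma$ at angles at least $e^{-Cn}$. Unit segments have bounded $\alpha$-measure, and the maps $X\to Z$ and $Z\to Y$ of (T3) stretch the leaves of $\alpha$ by $L>1$. Lemma \ref{lem:loss} gives \eqref{eq:steep}.

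Call a lift of $a$ crossing $\widetilde\gamma$ \emph{good} if some leaf of $\widetilde\alpha$ crosses it together with its predecessor and successor along $\widetilde\gamma$. Let $q$ be the number of good lifts per period. A \emph{window} is a set of $n+1$ consecutive lifts along $\widetilde\gamma$.

We measure in two ways, modulo $\langle\gamma\rangle$, the set of pairs consisting of a shallow leaf and a window that it crosses entirely. Each shallow leaf crosses at least $n+1$ windows. If a window occurs, its second member is good, and by Lemma \ref{lem:band} it is crossed by leaves of measure at most $C/n$. Therefore
\[
(n+1)\,m_2\leq Cq/n .
\]

Only finitely many $\Gamma$-orbits of triples of lifts are crossed consecutively by leaves of $\widetilde\alpha$. For each such triple, the geodesics crossing the two outer lifts cross the middle one at angles bounded below, uniformly over $K$. So $\widetilde\gamma$ crosses every good lift at an angle at least $c$. A unit segment crosses boundedly many lifts of $a$, and the maps $X_\eps\to X$ and $Y\to Y_\eps$ of (T3) stretch these lifts by $e^\eps$. Apply Lemma \ref{lem:loss} to the counting measure on the good crossings. The loss is at least $c\eps q\geq c_1\eps n^2m_2$, which is \eqref{eq:shallow}.
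\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}(ii)}
For small $\eps$ put
\[
n=\Big\lfloor\frac{\log(1/\eps)}{2B}\Big\rfloor,\qquad \kappa=\frac{c_1\eps n^2}{3L}.
\]
Then $\kappa$ is comparable to $\omega(\eps)$, and
\[
Le^\eps\kappa\leq c_1\eps n^2\leq\sqrt\eps\leq e^{-Bn}.
\]
By \eqref{eq:quake} and Lemma \ref{lem:two}, every simple closed curve $\gamma$ satisfies
\begin{align*}
\ell_\gamma(Z_\kappa)&\leq Le^\eps\ell_\gamma(X_\eps)-e^{-Bn}m_1-c_1\eps n^2m_2+\kappa(m_1+m_2)\leq Le^\eps\ell_\gamma(X_\eps),\\
\ell_\gamma(Y_\eps)&\leq Le^\eps\ell_\gamma(Z)-e^{-Bn}m_1-c_1\eps n^2m_2\\
&\leq Le^\eps\big(\ell_\gamma(Z)-\kappa(m_1+m_2)\big)\leq Le^\eps\ell_\gamma(Z_\kappa).
\end{align*}
Thus $\dth(X_\eps,Z_\kappa)$ and $\dth(Z_\kappa,Y_\eps)$ are both at most $t+\eps$. The curve $b$ is a leaf of both $\widehat\mu$ and $\nu$, so $\ell_b(Y_\eps)=e^{2t+2\eps}\ell_b(X_\eps)$ and $\dth(X_\eps,Y_\eps)\geq2t+2\eps$. It follows that
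\[
Z_\kappa\in\env(X_\eps,Y_\eps).
\]

Let $W=\St^u_{\widehat\mu}Z$ be any point of $\env(X,Y)$. Since $i(\alpha,b)=0$, we have $\ell_b(W)=e^u\ell_b(Z_\kappa)$, so $|u|\leq\ds(W,Z_\kappa)$. Also $\ds(Z,W)\leq C|u|$. Hence
\begin{equation}\label{eq:far}
c\kappa\leq\ds(Z,Z_\kappa)\leq(1+C)\,\ds(W,Z_\kappa).
\end{equation}
So $Z_\kappa$ is at distance at least $c\,\omega(\eps)$ from $\env(X,Y)$. In view of \eqref{eq:near}, replacing $\eps$ by $\eps/C$ finishes the proof. \qed

\begin{remark}\label{rem:sharp}
By \eqref{eq:near}, the point $Z_\kappa$ has $E_{X,Y}(Z_\kappa)\leq C\eps$. So \eqref{eq:far} also shows that the function $\omega$ in Theorem \ref{thm:stab} is optimal.
\end{remark}

\section{Shapes of envelopes}\label{sec:shape}

\subsection{Stretching a neighbourhood of a lamination}
The next lemma expresses the stretching of $\lambda$ as a linear condition in shear coordinates. The construction in (ii) is Thurston's, from the proof of \cite[Theorem 8.5]{Th}; see also \cite[Lemma 2.11]{PW}. We give the details because we need the neighbourhood to be uniform.

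\begin{lemma}\label{lem:local}
Let $X\in\T$ and let $\lambda$ be a geodesic lamination.
\begin{enumerate}[(i)]
\item If $\lambda\subset\Lambda(X,Z)$, then $\ell_\xi(Z)=e^{\dth(X,Z)}\ell_\xi(X)$ for all $\xi\in\cH(\lambda)$.
\item Suppose $\ell_\xi(Z)=L\ell_\xi(X)$ for all $\xi\in\cH(\lambda)$, with $L>1$. Then there are a neighbourhood $V$ of $\lambda$ in $X$ and a locally $L$-Lipschitz map $\Phi:V\to Z$ which stretches the leaves of $\lambda$ by $L$. The same $V$ can be used for all $Z$ in a compact set of such surfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Join $X$ to $Z$ by the concatenation of (T3), and apply \eqref{eq:linear} to each of its stretch segments.

(ii) Collapse a thin neighbourhood of $\lambda$ to a train track. On any hyperbolic surface $W$, sliding along horocycles in the spikes identifies isometrically any two leaves that cross a common tie. Over each switch, mark a point on one leaf and transport it to the other leaves by these identifications. All leaves running over a branch $e$ then have the same signed length $r_W(e)$ between marked points, and
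\[
\ell_\xi(W)=\sum_e\xi(e)\,r_W(e).
\]
(For a component of $\lambda$ that is a closed curve, $r_W$ is its length.)

Moving the marked points at a switch changes $r_W$ by a multiple of that switch relation. The vector $r_Z-Lr_X$ annihilates $\cH(\lambda)$, so it is a combination of switch relations. We may therefore choose the marked points on $Z$, continuously in $Z$, so that $r_Z=Lr_X$. Matching marked points defines a map $\phi$ from $\lambda\subset X$ to $\lambda\subset Z$. It multiplies arclength by $L$ and commutes with the horocyclic identifications.

We extend $\phi$ first into the spikes. On both surfaces, write a spike as $\{0\leq x\leq1,\ y\text{ large}\}$ in the upper half-plane. On its two sides $\phi$ has the form $y\mapsto Ay^L$, with the same $A>0$. Let $\chi$ be $3$-Lipschitz, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Put
\[
\Phi(x,y)=(\chi(x),Ay^L)\qquad(y\geq y_0).
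\]
In orthonormal frames the derivative is diagonal, with entries $\chi'(x)y^{1-L}/A$ and $L$. So $\Phi$ is locally $L$-Lipschitz here when $y_0$ is large.

Next consider a boundary leaf of a complementary region. Let $u$ be arclength along it and $h$ the distance from it, so that the metric is $dh^2+\cosh^2h\,du^2$. For small $h$, put
\[
\Phi(u,h)=\phi\big(u+\zeta(u)\log\cosh h\big).
\]
Here $\zeta=0$ if the leaf is closed. Otherwise $\zeta$ is smooth and nonincreasing, equal to $1$ near $-\infty$ and to $-1$ near $+\infty$. The horocycles at the two ends are the level sets of $u\pm\log\cosh h$, so the two formulas agree near the sides of the spikes. For small $h$, the function $u+\zeta(u)\log\cosh h$ has squared gradient
\[
\frac{(1+\zeta'(u)\log\cosh h)^2}{\cosh^2h}+\zeta(u)^2\tanh^2h\leq1 .
\]

This defines $\Phi$ on a neighbourhood $V$ of $\lambda$, and $\Phi$ is locally $L$-Lipschitz off $\lambda$. The length of a short horocyclic arc between two leaves is the sum of the lengths of its pieces in the spikes, and $\phi$ does not increase the widths of these pieces. So $\Phi$ is locally Lipschitz across $\lambda$ as well. Since $\lambda$ has zero area, the local Lipschitz constant is $L$. Finally, $V$ depends only on lower bounds for $L-1$ and for the numbers $A$, and these are uniform on compact sets.
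\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}
We work in the shear coordinates of a maximal lamination containing $\lambda$. Let $\mathcal P$ be the set of $Z\in\T$ for which there is a number $L(Z)$ with
\[
\ell_\xi(Z)=L(Z)\,\ell_\xi(X)\qquad\text{for all }\xi\in\cH(\lambda).
\]
Since $\lambda$ carries a measure, $L(Z)$ is uniquely determined and positive, and $\log L(Z)\leq\dth(X,Z)$. By \eqref{eq:linear} and the nondegeneracy of $\Omega$, the set $\mathcal P$ is an open convex subset of a linear subspace of dimension
\[
6g-6-\dim\cH(\lambda)+1=k(\lambda)+1,
\]
and $L$ is a nonconstant linear function on it.

By Lemma \ref{lem:local} and (T1),
\begin{align*}
\mathcal O&=\{Z\in\mathcal P:\dth(X,Z)=\log L(Z)\}\\
&=\{Z\in\mathcal P:\ell_\gamma(Z)-L(Z)\ell_\gamma(X)\leq0\text{ for all }\gamma\in\ML\}.
\end{align*}
Each of the last inequalities is convex in $Z$ by Section \ref{sec:shear}. So $\mathcal O$ is closed and convex. By (H2), it remains only to show that its interior in $\mathcal P$ is $\outenv(X,\lambda)$.

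Let $Z_0\in\outenv(X,\lambda)$. Take $V$ as in Lemma \ref{lem:local}(ii), valid for all $Z\in\mathcal P$ near $Z_0$. By (T2), we have $\Lambda(X,Z)\subset V$ for such $Z$ close enough to $Z_0$. If $\alpha$ is a measure on $\Lambda(X,Z)$, the map $\Phi$ shows that
\[
e^{\dth(X,Z)}\ell_\alpha(X)=\ell_\alpha(Z)\leq L(Z)\,\ell_\alpha(X).
\]
Hence $Z\in\mathcal O$, and $Z_0$ is an interior point.

Conversely, let $Z_0$ be an interior point. Then $Z_0\neq X$, because $L$ attains its minimum over $\mathcal O$ at $X$. By (H2), choose $W\in\inenv(Z_0,\lambda)$ close to $Z_0$. Lemma \ref{lem:local}(i) shows that $W\in\mathcal P$ and $L(Z_0)=e^{\dth(W,Z_0)}L(W)$. Since $W$ is close to $Z_0$, it lies in $\mathcal O$. Therefore
\[
\dth(X,Z_0)=\dth(X,W)+\dth(W,Z_0).
\]
By (T4), $\Lambda(X,Z_0)\subset\Lambda(W,Z_0)=\lambda$. Thus $Z_0\in\outenv(X,\lambda)$. \qed

\subsection{Proof of Theorem \ref{thm:shape}}
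Let $\lambda=\Lambda(X,Y)$ and $R=\dth(X,Y)$, and consider
\[
\mathcal C=\{Z\in\mathcal O:\dth(X,Z)=R\}.
\]
This set is compact, and it is the section of $\mathcal O$ by the hyperplane $L=e^R$. The hyperplane passes through the relative interior point $Y$. So by Theorem \ref{thm:convex}, $\mathcal C$ is a convex body of dimension $k$, hence a closed $k$-ball. Its boundary sphere is
\[
\partial\mathcal C=\{Z\in\mathcal C:\Lambda(X,Z)\neq\lambda\}.
\]

Send $Z\in\rbd(X,Y)$ to the point at distance $R$ from $X$ on the harmonic stretch ray from $X$ through $Z$. By (T4) and (H1), this is a continuous map $\rbd(X,Y)\to\mathcal C$. By (H1) and (H3), every point of $\mathcal C$ lies on exactly one harmonic stretch ray from $X$, and that ray contains exactly one point of $\rbd(X,Y)$. So the map is a bijection, and it is a homeomorphism because $\rbd(X,Y)$ is compact. By (H3) it takes $\bnd(X,Y)$ onto $\partial\mathcal C$.

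Thus $\rbd(X,Y)$ is a closed $k$-ball with boundary $\bnd(X,Y)$. By (H4), the envelope is the cone over this ball with vertex $X$. By (H1) and (H3), $\lbd(X,Y)$ is the subcone over its boundary sphere. A cone over a closed $k$-ball is a closed $(k+1)$-ball, in which the base and the cone over the boundary of the base are opposite hemispheres. This proves (i) and (ii).

For (iii), projection along the segments from $X$ identifies the given level set with
\[
\{Z\in\rbd(X,Y):\dth(X,Z)\geq t\}=\{Z\in\rbd(X,Y):\dth(Z,Y)\leq R-t\}.
\]
By (H4), this set is obtained from the cone over $\bnd(X,Y)$ with vertex $Y$ by shortening each segment $[Z,Y]$ to length $\min\{\dth(Z,Y),R-t\}$. This length is positive and continuous on $\bnd(X,Y)$. So the set is again a cone over the sphere $\bnd(X,Y)$, that is, a closed $k$-ball. \qed

\end{document}
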